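\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\tI}{\widetilde{\mathcal I}}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\res}{\!\restriction\!}

\title{Completeness of Solitons in Affine and Permutation Orbifolds:
a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

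\begin{document}
\maketitle

\begin{abstract}
Kac, Longo and Xu constructed solitons for affine and permutation orbifolds
of conformal nets. By adding up indices they proved that these solitons yield
every irreducible representation of the fixed point subnet. We give a short
direct proof of their theorem, including the full classification in the
permutation case. A representation of the subnet is induced to the universal
cover of the circle, locality shows that the result is twisted by a group
element, and the twist is then removed explicitly. The argument needs no
index of a soliton, no braiding, no fusion of representations and no
rationality of the orbifold.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite group of symmetries of a conformal net $\A$. Not
every irreducible representation of the fixed point subnet $\A^\Gamma$ occurs
in a representation of $\A$, and one wants to construct those that do not.
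Kac, Longo and Xu \cite{KLX} did this by restricting explicit solitons, and
their main theorem is that the construction is complete. For affine orbifolds
this is Th.~5.11 of \cite{KLX}. For the cyclic and permutation orbifolds of a
completely rational net it is Th.~8.1 and Th.~8.5 there; together with
Th.~7.1, 8.4 and 8.7 these label the irreducible representations by conjugacy
classes of triples $(\psi,p,\sigma)$, as predicted by Bantay \cite{Ba}. We
prove all these statements, in Th.~\ref{affine}, Th.~\ref{distinct} and
Th.~\ref{main}.

The proof in \cite{KLX} is a count: the indices of the representations
constructed add up to the $\mu$-index of the orbifold, so by \cite{KLM} there
are no others. This needs the complete rationality and the $\mu$-index of the
orbifold \cite{X1}, the index of the permutation solitons \cite{LX}, and an
index formula for their summands, obtained by $\alpha$-induction. It also
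needs the solitons to be distinct, which is shown indirectly by means of the
braiding and the Galois correspondence. Later M\"uger \cite{Mu} described the
representations of $\A^\Gamma$ by those of $\A$ twisted by elements of
$\Gamma$, using $\alpha$-induction and braided crossed categories.
Mar\'{\i}n-Salvador \cite{MS1,MS2} extended this to non-rational nets, using
Connes fusion and crossed categorical extensions. These are equivalences of
braided tensor categories, which is more than the theorem requires, and one
still has to list the twisted representations afterwards.

We go in the direction opposite to \cite{KLX}. Given an irreducible
representation of $\A^\Gamma$, we construct an irreducible soliton, twisted by
some $g\in\Gamma$, which contains it (Th.~\ref{induction}). The tool is an
explicit expansion of intertwiners for $\A^\Gamma$ in intertwiners for $\A$
(Lemma~\ref{expansion}). The same formula gives the branching rules
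(Th.~\ref{restriction}). We then remove the twist, by a gauge transformation
in the affine case and by passing to a covering circle in the permutation
case. What comes out is exactly one of the solitons of \cite{KLX}, so there
is nothing to count.

Several ideas are borrowed. The description of twisted representations on the
universal cover is that of \cite{MS1,MS2}. For conformal nets the statements
of Th.~\ref{restriction} and Th.~\ref{induction} follow from
\cite{KLX,Mu,MS2}, and our contribution is their proof. The isometry in
Lemma~\ref{isometry} is familiar from the theory of the canonical
endomorphism \cite{LR}. Lemma~\ref{expansion} adapts a computation from the
Galois theory of rings \cite{CHR}, and the operators $P_g$ of \S3.3 are
analogues of the projections in \cite{Ki,Mc}. We use Rieffel's induction
\cite{Ri}, continued along paths as is done for Connes fusion in \cite{Gui}.
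Th.~\ref{twisted} is the analogue for nets of a theorem of Barron, Dong and
Mason \cite{BDM}, and Lemma~\ref{cover} uses the diffeomorphism argument of
Lemma~1.9 of \cite{BDH}. The scaling limit in Lemma~\ref{scaling} goes back
to \cite{Ro}; see \cite{DIT} for related inequivalence results on solitons.

The paper is arranged as follows. In \S2 we list the standard facts that we
use, and \S3 treats general orbifolds. The affine case is in \S4. In \S5 we
construct the permutation solitons, in \S6 we show that there are no others
and that they are distinct, and in \S7 we deduce the classification. No
result proved in \cite{KLX} or \cite{LX} is used. The further topics of
\cite{KLX} (index formulas, the explicit fixed point resolution and the
fusion rules) are not treated.

\section{Conformal nets on $S^1$ and on its universal cover}

\subsection{Conformal nets}

Hilbert spaces are separable, and representations are unital and non-zero.
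A \emph{net} is an irreducible, local, M\"obius covariant net $\A$ on $S^1$
with positive energy. We write $\Omega$ for the vacuum vector, $\omega$ for
the vacuum state and $U$ for the representation of the M\"obius group. A
\emph{DHR representation} $\lambda$ is a family of normal representations
$\lambda_I$ of the algebras $\A(I)$ on one Hilbert space $\HH_\lambda$,
compatible with inclusions. We use the following properties
\cite{GF,GL,FJ}.
\begin{itemize}
\item \emph{Reeh--Schlieder theorem and Haag duality.} $\Omega$ is cyclic and
separating for each $\A(I)$, and $\A(I)'=\A(I')$.
\item \emph{Type III property.} $\A(I)$ is a type III factor or $\mathbb C$.
So each of its non-zero projections is the range of an isometry in $\A(I)$.
\item \emph{Additivity.} If $I$ is the union of open intervals $I_\alpha$,
then $\A(I)=\bigvee_\alpha\A(I_\alpha)$.
\end{itemize}

The net is \emph{conformal} if $U$ extends to a projective representation of
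$\Diff(S^1)$ such that $\Ad U(\varphi)$ maps $\A(I)$ onto $\A(\varphi I)$,
and is trivial on $\A(I)$ if $\varphi$ is trivial on $I$. By Haag duality
$U(\varphi)\in\A(I)$ if $\varphi$ is supported in $I$.

Rotations are unitarily implemented in every DHR representation $\lambda$ of
a conformal net. Indeed, a rotation is a product of diffeomorphisms
$\varphi$, each supported in a small interval $I$. The unitary
$\lambda_I(U(\varphi))$ implements $\varphi$ on $\A(J)$ for small $J$, since
$I\cup J$ lies in an interval, and hence for all $J$ by additivity.

A net is \emph{split} if $\A(I)\vee\A(J)$ is naturally isomorphic to
$\A(I)\otimes\A(J)$ when $\bar I\cap\bar J=\varnothing$. It is
\emph{strongly additive} if $\A(I)$ is generated by the algebras of the two
components of $I$ minus any point. It is \emph{completely rational} if it has
both properties and its two-interval index $\mu_\A$ is finite. In that case
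\begin{equation}\label{typeI}
\text{every factorial DHR representation of $\A$ is of type I}
\end{equation}
by Cor.~14 of \cite{KLM}. For permutation orbifolds this is our only use of
the condition $\mu_\A<\infty$.

\subsection{Orbifolds}

A finite group $\Gamma$ \emph{acts properly} on $\A$ if it has a unitary
representation $V$ fixing $\Omega$ such that $\beta_g:=\Ad V(g)$ preserves
each $\A(I)$. Dividing by the kernel, we assume $V$ faithful. Then for
$g\neq1$ the automorphism $\beta_g$ is non-trivial on every $\A(I)$, by the
Reeh--Schlieder theorem. The fixed point algebras $\B(I):=\A(I)^\Gamma$ act
faithfully on the space of $V$-invariant vectors and form a net there, the
\emph{orbifold} $\B=\A^\Gamma$.

\subsection{Lifting to the real line: twisted solitons}

Let $\tI$ be the set of non-empty open intervals $I\subset\R$ of length
$|I|<1$. For $I\in\tI$ we write $\A(I)$ for the algebra of the arc
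$e^{2\pi iI}$, so that $\A(I+1)=\A(I)$. A \emph{representation of $\tA$} is
a family $\pi$ of normal representations $\pi_I$ of $\A(I)$, $I\in\tI$, on
one Hilbert space $\HH_\pi$, compatible with inclusions in $\tI$.

\begin{definition}
A $g$-twisted soliton, $g\in\Gamma$, is a representation $\pi$ of $\tA$ with
$\pi_{I+1}=\pi_I\beta_g$ for all $I\in\tI$.
\end{definition}

The element $g$ is determined by the equivalence class of $\pi$, since
$\pi_I$ is faithful. For $g=1$ we get the DHR representations. Every twisted
soliton restricts to a DHR representation $\pi\res\B$ of $\B$. If we keep
only the intervals $I\subset(-\frac12,\frac12)$, we get a soliton in the
sense of \cite{KLX}, that is, a representation of the restriction $\A_0$ of
$\A$ to $S^1\smallsetminus\{-1\}$. Irreducibility and equivalence will refer
to $\tA$; we compare with $\A_0$ in \S6.2.

We say that $J$ \emph{lies between} $I$ and $I+1$ if $\sup I<\inf J$ and
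$\sup J<\inf I+1$. Every $I\in\tI$ admits such a $J$, and every $J\in\tI$
admits such an $I$. Each of $I\cup J$ and $J\cup(I+1)$ is then contained in a
member of $\tI$. Hence by locality, in any representation $\pi$ of $\tA$,
\begin{equation}\label{between}
\pi_J(\A(J))\ \text{ commutes with }\ \pi_I(\A(I))\ \text{ and }\
\pi_{I+1}(\A(I)).
\end{equation}

\section{Restriction and induction for general orbifolds}

In this section $\A$ is any net, $\Gamma$ acts properly and $\B=\A^\Gamma$.
We put $T:=\sum_{g\in\Gamma}\beta_g$, so that $\varepsilon:=T/|\Gamma|$ is a
normal conditional expectation of $\A(I)$ onto $\B(I)$.

\subsection{Intertwiners}

\begin{lemma}\label{isometry}
Each $\A(I)$ contains an element $v$ such that
\begin{equation}\label{v}
v^*\beta_g(v)=\delta_{g,1},\qquad g\in\Gamma.
\end{equation}
For any such $v$, any $J\supset I$ and any $x\in\A(J)$ we have
\begin{equation}\label{basis}
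x=v^*\,T(vx)=T(xv^*)\,v.
\end{equation}
\end{lemma}

\begin{proof}
Choose pairwise disjoint intervals $I_g\subset I$, $g\ne1$. Since $\beta_g$
is non-trivial of finite order on $\A(I_g)$, it has an eigenvector $w$ there
with eigenvalue $\zeta\neq1$. By polar decomposition we may take $w$ to be a
partial isometry. Let $s,t\in\A^{\langle g\rangle}(I_g)$ be isometries with
ranges $ww^*$ and $w^*w$. Then $u=s^*wt$ is unitary and
$\beta_g(u)=\zeta u$. So a non-zero spectral projection $e$ of $u$ for a
small enough arc satisfies $e\beta_g(e)=0$, and an isometry $v_g\in\A(I_g)$
with range $e$ satisfies $v_g^*\beta_g(v_g)=0$. By locality $v=\prod_gv_g$
satisfies (\ref{v}). Expanding $T$ gives (\ref{basis}).
\end{proof}

For permutations acting on $\A^{\otimes n}$ one can simply take
$v=s_1\otimes\cdots\otimes s_n$, where the $s_j\in\A(I)$ are isometries with
orthogonal ranges.

For representations $\pi,\pi'$ of $\tA$, let $\Hom_\A(\pi,\pi')$ be the space
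of bounded operators $S$ with $S\pi_I(x)=\pi'_I(x)S$ for all $I\in\tI$ and
$x\in\A(I)$. Define $\Hom_\B(\pi,\pi')$ in the same way with $x\in\B(I)$.

\begin{lemma}\label{expansion}
We have a direct sum of vector spaces
\[
\Hom_\B(\pi,\pi')=\bigoplus_{g\in\Gamma}\Hom_\A(\pi\beta_g,\pi').
\]
For any $I\in\tI$ and any $v\in\A(I)$ satisfying (\ref{v}), the components of
$S$ are $S_g=\pi'_I(v^*)\,S\,\pi_I(\beta_g(v))$.
\end{lemma}

\begin{proof}
Each summand is contained in the left side. Let $S\in\Hom_\B(\pi,\pi')$, fix
$I$, and write $S_g^v$ for the operator in the statement. Then
\[
\sum_gS_g^v=\pi'_I(v^*)S\pi_I(T(v))=\pi'_I(v^*T(v))S=S.
\]
Let $w\in\A(I)$ also satisfy (\ref{v}), let $x\in\A(I)$, and put
$b=T(wxv^*)\in\B(I)$. By (\ref{basis}) we have $xv^*=w^*b$ and $bv=wx$, so
\[
\pi'_I(x)S_g^v=\pi'_I(w^*b)S\pi_I(\beta_g(v))
=\pi'_I(w^*)S\pi_I(\beta_g(bv))=S_g^w\,\pi_I(\beta_g(x)).
\]
Taking $x=1$ shows that $S_g^v$ is independent of $v$. It is therefore
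unchanged when $I$ is enlarged, and so is independent of $I$, because any two
members of $\tI$ are joined by a finite zigzag of inclusions. The last
display now says that $S_g\in\Hom_\A(\pi\beta_g,\pi')$. Finally, if
$S=\sum_hS'_h$ with $S'_h\in\Hom_\A(\pi\beta_h,\pi')$, then
$S_g=\sum_hS'_h\,\pi_I(\beta_h(v^*)\beta_g(v))=S'_g$. So the sum is direct.
\end{proof}

\subsection{Restriction}

Let $\pi$ be an irreducible twisted soliton and
$\Gamma_\pi:=\{h\in\Gamma\mid\pi\beta_h\simeq\pi\}$. For $h\in\Gamma_\pi$
choose a unitary $W_h$ with $\Ad W_h\circ\pi=\pi\beta_h$. By Schur's lemma
$W$ is a projective representation, with some cocycle $c_\pi$. Write
\begin{equation}\label{decomp}
\HH_\pi=\bigoplus_\sigma M_\sigma\otimes V_\sigma,
\end{equation}
where $V_\sigma$ runs over all classes of irreducible projective
representations of $\Gamma_\pi$ with cocycle $c_\pi$. The net $\B$ acts on
the multiplicity spaces $M_\sigma$.

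\begin{theorem}\label{restriction}
(1) The $M_\sigma$ are non-zero, irreducible and pairwise inequivalent DHR
representations of $\B$.

(2) If $\pi'$ is an irreducible twisted soliton and $\pi'\res\B$ has a
summand in common with $\pi\res\B$, then $\pi'\simeq\pi\beta_h$ for some
$h\in\Gamma$.
\end{theorem}

\begin{proof}
Ad (1): By Lemma~\ref{expansion} and Schur's lemma, the $W_h$ are a basis of
$\Hom_\B(\pi,\pi)$. So the twisted group algebra
$\mathbb C^{c_\pi}[\Gamma_\pi]=\bigoplus_\sigma\operatorname{End}(V_\sigma)$
acts faithfully on $\HH_\pi$, and its image is the commutant of $\pi\res\B$.
This is (1).

Ad (2): By Lemma~\ref{expansion} some $\Hom_\A(\pi\beta_h,\pi')$ is non-zero.
\end{proof}

\subsection{Induction}

\begin{theorem}\label{induction}
Every irreducible DHR representation $\rho$ of $\A^\Gamma$ is contained in
the restriction of an irreducible $g$-twisted soliton, for some $g\in\Gamma$.
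\end{theorem}

\begin{proof}
\emph{Step 1: the induced representation.} Let $\rho$ act on $\K$. For
$I\in\tI$ let $\K_I$ be the Hilbert space obtained from the algebraic tensor
product $\A(I)\odot\K$ and the positive form
\[
\langle x\otimes\xi,\,y\otimes\eta\rangle
=\langle\rho_I(\varepsilon(y^*x))\xi,\,\eta\rangle .
\]
Left multiplication is a normal representation $\pi_I$ of $\A(I)$ on $\K_I$,
the Stinespring dilation of $\rho_I\varepsilon$. In $\K_I$ we have
$xb\otimes\xi=x\otimes\rho_I(b)\xi$ for $b\in\B(I)$.

For $I\subset J$ the natural isometry $\K_I\to\K_J$ is onto. Indeed, for
$v\in\A(I)$ as in (\ref{v}) and $x\in\A(J)$, formula (\ref{basis}) gives
\[
x\otimes\xi=v^*\otimes\rho_J(T(vx))\xi .
\]
So the $\K_I$ form a local system of Hilbert spaces on $\R$. As $\R$ is
simply connected, parallel transport identifies them all with one space
$\HH_\pi$, in such a way that the maps $\K_I\to\K_J$ become the identity.
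Then $\pi$ is a representation of $\tA$.

The embedding $\xi\mapsto1\otimes\xi$ of $\K$ and the unitaries
$u_g:x\otimes\xi\mapsto\beta_g(x)\otimes\xi$ are compatible with the maps
$\K_I\to\K_J$, so they are independent of $I$. We regard $\K$ as a subspace
of $\HH_\pi$. It is cyclic for each $\pi_I(\A(I))$, and $\pi_I(b)=\rho_I(b)$
on $\K$ for $b\in\B(I)$. Moreover $\Ad u_g\circ\pi=\pi\beta_g$, and averaging
over $\Gamma$ shows that $\K$ is the space of $u$-invariant vectors.

Let $b\in\B(I)$ and let $J$ lie between $I$ and $I+1$. The operators
$\pi_I(b)$ and $\pi_{I+1}(b)$ agree on $\K$, and by (\ref{between}) they
commute with $\pi_J(\A(J))$. By cyclicity
\begin{equation}\label{periodic}
\pi_{I+1}(b)=\pi_I(b),\qquad b\in\B(I).
\end{equation}

\emph{Step 2: an irreducible summand.} Let $e$ be a non-zero projection in
the von Neumann algebra $C=\Hom_\A(\pi,\pi)$, and put
$\bar e=\sum_gu_geu_g^*\in C$. Then $\bar e$ preserves $\K$ and commutes with
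$\rho$ there. So it is a scalar on $\K$, and by cyclicity on $\HH_\pi$. This
scalar is at least $1$, since $\bar e\geq e$. As $\bar 1=|\Gamma|$, a family
of orthogonal non-zero projections in $C$ has at most $|\Gamma|$ members.
Hence $C$ has a minimal projection $e$. By cyclicity $e\K\neq0$, so the
irreducible representation of $\tA$ on $e\HH_\pi$ contains $\rho$ on
restriction to $\B$. We replace $\pi$ by this representation; it still
satisfies (\ref{periodic}).

\emph{Step 3: the twist.} Put $\pi'_I=\pi_{I+1}$. By (\ref{periodic}) the
identity operator lies in $\Hom_\B(\pi,\pi')$. By Lemma~\ref{expansion} we
have $1=\sum_gP_g$, where
\[
P_g=\pi_{I+1}(v^*)\,\pi_I(\beta_g(v))\in\Hom_\A(\pi\beta_g,\pi')
\]
may be computed with any $I$. Given $J\in\tI$, choose $I$ so that $J$ lies
between $I$ and $I+1$. Then (\ref{between}) shows that $P_g$ commutes with
$\pi_J(\A(J))$. So every $P_g$ is a scalar. One of them is non-zero, and for
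this $g$ we get $\pi_{I+1}=\pi_I\beta_g$ for all $I$.
\end{proof}

\section{Solitons in affine orbifolds}

As in \S5.1 of \cite{KLX}, let $G$ be a product of a torus and simply
connected compact simple Lie groups, and let $\A=\A_{G_k}$ be the local net
given by the vacuum representation $\pi_1$ of the loop group at level $k$.
Thus $\A(I)$ is generated by the $\pi_1(f)$ with $f$ supported in $I$. For
any loop $f$ the automorphism $\Ad\pi_1(f)$ preserves $\A(I)$, and by
locality its restriction to $\A(I)$ depends only on $f|_I$. A finite subgroup
$\Gamma\subset G$ acts properly through the constant loops. The irreducible
positive energy representations $\pi_\Lambda$ of level $k$ give inequivalent
irreducible DHR representations of $\A$ (cf.~\cite{GF}).

We view loops as $1$-periodic maps on $\R$. For $g\in\Gamma$ fix any smooth
path $P:\R\to G$ with $P(t+1)=P(t)g$. For $I\in\tI$ choose a loop $P_I$ equal
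to $P$ on $I$, and put $\theta_I=\Ad\pi_1(P_I)\res\A(I)$. These automorphisms
are compatible with inclusions. Since $P_{I+1}=P_Ig$ on $I$, we have
\begin{equation}\label{gauge}
\theta_{I+1}=\theta_I\beta_g .
\end{equation}
So each DHR representation $\lambda$ gives a $g$-twisted soliton
$\pi_{\lambda,g,I}:=\lambda_I\theta_I$. For $\lambda=\pi_\Lambda$ and two
particular choices of $P$, these are the solitons of Def.~5.6 and Def.~5.7
of \cite{KLX}.

\begin{theorem}\label{affine}
(1) Every irreducible DHR representation of $\A^\Gamma$ occurs in
$\pi_{\lambda,g}\res\A^\Gamma$ for some $g\in\Gamma$ and some irreducible DHR
representation $\lambda$ of $\A$.

(2) If, as in \S5.3 of \cite{KLX}, $\A$ is completely rational and
$\mu_\A=\sum_\Lambda d(\pi_\Lambda)^2$, then $\lambda$ is one of the
$\pi_\Lambda$.
\end{theorem}

\begin{proof}
Ad (1): By Th.~\ref{induction}, applied to $\Gamma/\ker V$, the
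representation occurs in an irreducible $g$-twisted soliton $\pi$ with
$g\in\Gamma$. By (\ref{gauge}), $\lambda_I:=\pi_I\theta_I^{-1}$ satisfies
$\lambda_{I+1}=\lambda_I$. So $\lambda$ is an irreducible DHR representation
and $\pi=\pi_{\lambda,g}$.

Ad (2): By Th.~33 of \cite{KLM}, $\mu_\A$ is the sum of the squared
dimensions $d(\lambda)^2$ over all classes of irreducible DHR representations
of $\A$. So the hypothesis just says that the $\pi_\Lambda$ exhaust these
classes.
\end{proof}

The hypothesis of (2) holds for products of special unitary groups by
\cite{X2}, which gives Cor.~5.12 of \cite{KLX}.

\section{Construction of the permutation solitons}

From now on $\A$ is a non-trivial completely rational conformal net, and
$\LL$ is a set of representatives for its irreducible DHR representations.
Let $\D=\A^{\otimes n}$. For $x\in\A(I)$ and $0\le j<n$, let
$x^{(j)}\in\D(I)$ be $x$ placed in the $j$-th tensor factor. These elements
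generate $\D(I)$. The symmetric group $\PP_n$ acts properly and faithfully on
$\D$ by $\beta_h(x^{(j)})=x^{(h(j))}$.

\subsection{One cycle}

Fix an integer $\ell\geq1$. For $I\in\tI$ choose $\varphi\in\Diff(S^1)$ with
$\varphi(e^{2\pi it})=e^{2\pi it/\ell}$ for $t\in I$, and put
\[
\Phi_I=\Ad U(\varphi):\A(I)\to\A(I/\ell).
\]
These isomorphisms are independent of $\varphi$ and compatible with
inclusions, and $\Phi_{I+1}$ is $\Phi_I$ followed by the rotation by
$2\pi/\ell$. So a DHR representation $\lambda$ gives a representation
\[
\lambda^{[\ell]}_I:=\lambda_{I/\ell}\,\Phi_I
\]
of $\tA$ with period $\ell$. By additivity $\lambda^{[\ell]}$ generates the
same von Neumann algebra as $\lambda$, and
$\Hom_\A(\lambda^{[\ell]},\mu^{[\ell]})=\Hom_\A(\lambda,\mu)$.

For $\lambda\in\LL$ fix a unitary $R=R_{\lambda,\ell}$ implementing the
rotation by $2\pi/\ell$ in $\lambda$. Then $R^\ell$ is a scalar, so after
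adjusting the phase
\begin{equation}\label{R}
\Ad R\circ\lambda^{[\ell]}_I=\lambda^{[\ell]}_{I+1},\qquad R^\ell=1 .
\end{equation}

\begin{lemma}\label{cover}
Let $\tau$ be a representation of $\tA$ with $\tau_{I+\ell}=\tau_I$ for all
$I$. Suppose that the images of $\tau_I$ and $\tau_J$ commute whenever $I$
and $J$ are disjoint modulo $\ell\Z$. Then $\tau=\lambda^{[\ell]}$ for a DHR
representation $\lambda$ of $\A$.
\end{lemma}

\begin{proof}
Call $J$ \emph{short} if $|J|<1/\ell$, and for short $J$ put
$\lambda_J=\tau_{\ell J}\Phi_{\ell J}^{-1}$. These representations are
compatible with inclusions and have period $1$, and their images commute for
intervals disjoint modulo $\Z$. Call $L\in\tI$ \emph{good} if $\A(L)$ has a
normal representation $\lambda_L$ extending $\lambda_J$ for all short
$J\subset L$. By additivity $\lambda_L$ is unique, so these extensions are
again compatible and periodic. It remains to show that every $L=(a,b)$ is
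good.

Choose $\delta>0$ with $4\delta<1/\ell$ and $b+2\delta<a+1$. The interval
$(a,a+2\delta)$ is good, and subintervals of good intervals are good. So it
is enough to show that if $K=(a,t)$ is good and $a+2\delta\leq t<b$, then
$(a,t+\delta)$ is good.

The interval $J=(t-2\delta,t+2\delta)$ is short. Take a diffeomorphism
$\varphi$ supported in $(t-\delta,t+2\delta)$ which moves $t+\delta$ to $t$,
and let $u=U(\varphi)\in\A(t-\delta,t+2\delta)$. Then
\[
x\mapsto\lambda_J(u)^*\,\lambda_K(uxu^*)\,\lambda_J(u)
\]
is a normal representation of $\A(a,t+\delta)$. On $\A(t-2\delta,t+\delta)$
it equals $\lambda_J$, since there $uxu^*\in\A(J\cap K)$. On
$\A(a,t-\delta)$ it equals $\lambda_K$, since there $uxu^*=x$, and
$\lambda_K(x)$ commutes with $\lambda_J(u)$ by the hypothesis and additivity.
These two open intervals cover $(a,t+\delta)$, which is therefore good by
additivity.
\end{proof}

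\subsection{General permutations}

For $\psi:\{0,\dots,n-1\}\to\LL$ and $h\in\PP_n$ put $h.\psi=\psi\circ h^{-1}$.
By a \emph{pair} $(\psi,p)$ we mean such a $\psi$ together with $p\in\PP_n$
satisfying $p.\psi=\psi$. For a cycle $c$ of $p$, fixed points included, let
$\ell_c$ be its length, $j_c$ its least element and $\psi(c)$ the value of
$\psi$ on it. On $\HH_{\psi,p}=\bigotimes_c\HH_{\psi(c)}$ define
\begin{equation}\label{soliton}
\pi_{\psi,p,I}\big(x^{(j)}\big)=\psi(c)^{[\ell_c]}_{I+s}(x)
\qquad\text{for } j=p^s(j_c),
\end{equation}
where the right side acts on the tensor factor $c$.

This extends to a normal representation of $\D(I)$. Indeed, for each $c$ the
intervals $(I+s)/\ell_c$, $0\leq s<\ell_c$, have disjoint closures and lie in
one $J\in\tI$. By the split property
$\bigotimes_sx_s\mapsto\psi(c)_J\big(\prod_s\Phi_{I+s}(x_s)\big)$ is a normal
representation of $\A(I)^{\otimes\ell_c}$, and we take the tensor product
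over $c$. By (\ref{soliton}), $\pi_{\psi,p}$ is a $p$-twisted soliton of
$\D$. For $|t|<\frac12$ the maps $e^{2\pi it}\mapsto e^{2\pi i(t+s)/\ell}$
are the branches of the $\ell$-th root. So on $\D_0$ this is the soliton of
Def.~6.5 of \cite{KLX}, which for one cycle is due to \cite{LX}.

\begin{proposition}\label{conj}
For each pair $(\psi,p)$ and each $h\in\PP_n$ there is a unitary
$W_h:\HH_{\psi,p}\to\HH_{h.\psi,hph^{-1}}$ such that
\[
\Ad W_h\circ\pi_{\psi,p}=\pi_{h.\psi,hph^{-1}}\,\beta_h,
\qquad W_{h'}W_h=W_{h'h}.
\]
\end{proposition}

\begin{proof}
Put $q=hph^{-1}$. For a cycle $c$ of $p$, the cycle $h(c)$ of $q$ has the
same length and label, and $h(j_c)=q^r(j_{h(c)})$ for a unique
$r\in\Z/\ell_c\Z$. Let $W_h$ send the factor $c$ to the factor $h(c)$ by
$R_{\psi(c),\ell_c}^{\,r}$. Since $h(p^s(j_c))=q^{s+r}(j_{h(c)})$, the first
formula follows from (\ref{R}) and (\ref{soliton}). The second holds because
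the exponents $r$ add under composition.
\end{proof}

\section{Identifying the permutation solitons}

\subsection{All twisted solitons}

\begin{theorem}\label{twisted}
The $\pi_{\psi,p}$ are irreducible and pairwise inequivalent representations
of $\tD$. Every irreducible $p$-twisted soliton of $\D$ is equivalent to
$\pi_{\psi,p}$ for some $\psi$.
\end{theorem}

\begin{proof}
On the $j_c$-th tensor factor, $\pi_{\psi,p}$ is a multiple of
$\psi(c)^{[\ell_c]}$ and generates $B(\HH_{\psi(c)})$. So $\pi_{\psi,p}$ is
irreducible. Its class determines the twist $p$, and then each $\psi(c)$.

Now let $\pi$ be an irreducible $p$-twisted soliton, and put
$\pi^j_I(x)=\pi_I(x^{(j)})$. Then
\begin{equation}\label{shift}
\pi^j_{I+m}=\pi^{p^m(j)}_I,\qquad m\in\Z .
\end{equation}
We claim that the images of $\pi^i_I$ and $\pi^j_J$ commute, provided that
$I\cap(J-m)=\varnothing$ for every $m$ with $p^m(j)=i$. By additivity we may
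assume $|I|,|J|<\frac12$. Then for some $m$ the intervals $I$ and $J-m$ lie
in one $L\in\tI$. By (\ref{shift}) the two algebras are the images under
$\pi_L$ of $\A(I)^{(i)}$ and $\A(J-m)^{(p^m(j))}$. These commute, since they
belong to different tensor factors or to disjoint intervals. This proves the
claim.

By (\ref{shift}) and the claim, Lemma~\ref{cover} applies to $\pi^{j_c}$ for
each cycle $c$ of $p$. So $\pi^{j_c}=\lambda_c^{[\ell_c]}$ for a DHR
representation $\lambda_c$ of $\A$ on $\HH_\pi$. Let $N_c$ be the von Neumann
algebra generated by $\lambda_c$. The $N_c$ commute with each other by the
claim, and they generate $B(\HH_\pi)$ by (\ref{shift}) and irreducibility.
Hence they are factors, of type I by (\ref{typeI}). We may therefore write
$\HH_\pi=\bigotimes_c\HH_{\psi(c)}$, with $\lambda_c$ acting on the factor
$c$ as some $\psi(c)\in\LL$. Now (\ref{shift}) becomes (\ref{soliton}), so
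$\pi=\pi_{\psi,p}$.
\end{proof}

\subsection{Restriction to the punctured circle}

Th.~7.1 of \cite{KLX} says that the $\pi_{\psi,p}$ are already inequivalent
on $\D_0$. We do not need this in \S7, but it has a direct proof, the lack of
which is noted in \cite{KLX}.

\begin{lemma}\label{scaling}
If a $p$-twisted soliton $\pi$ and a $q$-twisted soliton $\pi'$ agree on
$\D_0$, then $p=q$.
\end{lemma}

\begin{proof}
Let $I=(\frac14,\frac34)$, $I_-=(\frac14,\frac12)$ and
$I_+=(\frac12,\frac34)$. For $x\in\D(I_-)$ and $y\in\D(I_+)$,
\begin{equation}\label{jump}
\pi_I\big(x\beta_p^{-1}(y)\big)=\pi_{I_-}(x)\,\pi_{I_+-1}(y)
=\pi'_I\big(x\beta_q^{-1}(y)\big).
\end{equation}
Let $U_s$ implement the dilations that fix $\pm1\in S^1$ and contract towards
$-1$ as $s\to+\infty$. For $s\geq0$, $\Ad U_s$ maps $\D(I)$ and $\D(I_\pm)$
into themselves, and it commutes with $\beta$. By the Howe--Moore theorem
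\cite{HM}, the matrix coefficients of the M\"obius group on $\Omega^\perp$
vanish at infinity. So $U_sz\Omega\to\omega(z)\Omega$ weakly for
$z\in\D(I)$. As $\Omega$ is cyclic for $\D(I)'$, the bounded family
$U_szU_s^*$ converges $\sigma$-weakly to $\omega(z)1$.

Replace $x,y$ in (\ref{jump}) by $U_sxU_s^*,U_syU_s^*$ and let $s\to+\infty$.
Since $\pi_I$ and $\pi'_I$ are normal, we get
$\omega(x\beta_p^{-1}(y))=\omega(x\beta_q^{-1}(y))$. By the Reeh--Schlieder
theorem $V(p)=V(q)$, so $p=q$.
\end{proof}

\begin{theorem}\label{distinct}
The $\pi_{\psi,p}$ are irreducible and pairwise inequivalent as solitons of
$\D_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{scaling} we need only compare solitons with the same twist. An
operator intertwining two of these on the intervals in $(-\frac12,\frac12)$
also intertwines them on the integer translates of these intervals, and
hence on all $I\in\tI$ by strong additivity. Now apply Th.~\ref{twisted}.
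\end{proof}

\section{Identifying the irreducible representations of permutation orbifolds}

Let $\Gamma$ be any subgroup of $\PP_n$; the cases considered in \cite{KLX}
are $\Z_n$ and $\PP_n$. For a pair $(\psi,p)$ with $p\in\Gamma$ put
\[
\Gamma_{\psi,p}=\{h\in\Gamma\mid h.\psi=\psi,\ hph^{-1}=p\}.
\]
By Prop.~\ref{conj}, $h\mapsto W_h$ is an ordinary unitary representation of
$\Gamma_{\psi,p}$ on $\HH_{\psi,p}$, and it commutes with
$\pi_{\psi,p}\res\D^\Gamma$. For an irreducible representation
$\sigma\in\widehat\Gamma_{\psi,p}$, let $\pi_{\psi,p,\sigma}$ be the action
of $\D^\Gamma$ on the multiplicity space of $\sigma$. We write
$\sigma^h(k)=\sigma(h^{-1}kh)$.

\begin{theorem}\label{main}
(1) Each $\pi_{\psi,p,\sigma}$ is a non-zero irreducible DHR representation
of $\D^\Gamma$, and
\[
\pi_{\psi,p}\res\D^\Gamma\simeq
\bigoplus_{\sigma\in\widehat\Gamma_{\psi,p}}\dim(\sigma)\,\pi_{\psi,p,\sigma}.
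\]

(2) Every irreducible DHR representation of $\D^\Gamma$ is equivalent to some
$\pi_{\psi,p,\sigma}$.

(3) $\pi_{\psi,p,\sigma}\simeq\pi_{\psi',p',\sigma'}$ if and only if there is
$h\in\Gamma$ with $\psi'=h.\psi$, $p'=hph^{-1}$ and $\sigma'\simeq\sigma^h$.
\end{theorem}

\begin{proof}
Ad (1): By Prop.~\ref{conj} we have
$\pi_{\psi,p}\beta_h^{-1}\simeq\pi_{h.\psi,hph^{-1}}$. So by
Th.~\ref{twisted} the stabilizer of $\pi_{\psi,p}$ in $\Gamma$ is
$\Gamma_{\psi,p}$. Now apply (1) of Th.~\ref{restriction}, with trivial
cocycle.

Ad (2): By Th.~\ref{induction} the representation occurs in an irreducible
$p$-twisted soliton with $p\in\Gamma$. By Th.~\ref{twisted} this soliton is
some $\pi_{\psi,p}$, and (1) applies.

Ad (3): For $h\in\Gamma$ the unitary $W_h$ intertwines the actions of
$\D^\Gamma$, and $W_hW_kW_h^*=W_{hkh^{-1}}$ for $k\in\Gamma_{\psi,p}$. Hence
$\pi_{\psi,p,\sigma}\simeq\pi_{h.\psi,hph^{-1},\sigma^h}$. Conversely, suppose
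that $\pi_{\psi,p,\sigma}\simeq\pi_{\psi',p',\sigma'}$. By (2) of
Th.~\ref{restriction} and Th.~\ref{twisted} we have
$(\psi',p')=(h.\psi,hph^{-1})$ for some $h\in\Gamma$. Then
$\pi_{\psi',p',\sigma^h}\simeq\pi_{\psi',p',\sigma'}$, and (1) of
Th.~\ref{restriction} gives $\sigma'\simeq\sigma^h$.
\end{proof}

\end{document}
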